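\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\KM}{\Lambda_{\mathrm{KM}}}
\newcommand{\phiKM}{\varphi_{\mathrm{KM}}}
\newcommand{\quot}{\SL_2(\ZZ)\backslash\HH}

\title[A short proof of the injectivity of the Kudla--Millson lift]{A short proof of the injectivity of the Kudla--Millson lift of genus~1}
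\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Kudla--Millson lift of genus~$1$ is injective for even lattices of signature~$(b,2)$ that split off~$U(N)\oplus U$, a theorem due to Bruinier and reproved by Zuffetti. We evaluate one component of the lift along one geodesic, where it is a scalar Rankin--Selberg integral, and we conclude with the Euclidean algorithm. Neither the Fourier expansion of the lift nor newform theory is needed. The argument applies to every lattice~$M\oplus U$ of this signature with~$M$ isotropic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kudla--Millson lift~\cite{KM86,KM90} attaches to a vector-valued elliptic cusp form a closed $2$-form on an orthogonal Shimura variety. Its injectivity leads to the converse theorem for Borcherds products and to a formula for the rank of the group generated by the Heegner divisors; see~\cite{Bru02,BF04,Bru14}. The purpose of this article is to prove injectivity by elementary means.

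Let~$U$ be the even unimodular hyperbolic plane, and let~$U(N)$ be its rescaling by a positive integer~$N$. Bruinier proved injectivity for lattices of signature~$(b,2)$, with~$b>2$, that split off~$U\oplus U$~\cite[Theorem~5.12]{Bru02}, and later for those that split off~$U(N)\oplus U$~\cite[Theorem~5.3]{Bru14}. His proof has two parts. The Fourier expansion of the lift shows that some coefficients of a form in the kernel vanish. A newform theory for the Weil representation, combined with the action of the orthogonal group of the lattice, then shows that all of them do.

Zuffetti~\cite{Zuf22} gave a new proof of the first part, obtaining the Fourier expansion from Borcherds' reduction formula for Siegel theta functions~\cite[Theorem~5.2]{Bor98}. For the second part he refers to Bruinier. This method was extended to general signature in~\cite{MZ23} and, in adelic form, to totally real fields in~\cite{LZZ26}. Two other approaches rest on the Siegel--Weil formula. Bruinier and Funke~\cite{BF10} compute the $L^2$-norm of the lift. Metzler~\cite{Met25} computes its cycle integrals as special values of $L$-series, and needs only one hyperbolic plane if~$b>3$.

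Let us state our result. Let~$L$ be a non-degenerate even lattice of signature~$(b,2)$, with~$b\ge2$, quadratic form~$q$ and dual lattice~$L'$. Put~$k=1+b/2$, and let~$S_{k,L}$ be the space of cusp forms of weight~$k$ for the Weil representation on~$\CC[L'/L]$. Let~$\DD$ be the Grassmannian of negative definite planes in~$L\otimes\RR$, and let~$\Theta(\tau,z)$ be the Kudla--Millson theta form, recalled in Section~\ref{sec:theta}. We write~$\tau=x+iy\in\HH$ and~$d\mu=y^{-2}dx\,dy$.

\begin{defi}
The \emph{Kudla--Millson lift} of~$f\in S_{k,L}$ is the $2$-form on~$\DD$ given by
\[
\KM(f)(z)=\int_{\quot}y^k\big\langle f(\tau),\Theta(\tau,z)\big\rangle\,d\mu .
\]
\end{defi}

\begin{thm}\label{thm:main}
Suppose that~$L=M\oplus U$, where~$M$ contains a non-zero isotropic vector. Then~$\KM$ is injective. In particular, it is injective whenever~$L$ splits off~$U(N)\oplus U$ for some positive integer~$N$.
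\end{thm}

The last assertion contains the theorem of~\cite{Bru14} and~\cite{Zuf22}, including the case of unimodular lattices. We keep Bruinier's division into two parts, and replace each part by a direct argument. Denote the Fourier coefficients of~$f$ by~$c(n,h)$, where~$h\in L'/L=M'/M$.

In Section~\ref{sec:unfold} we show that~$\KM(f)=0$ implies
\begin{equation}\label{eq:vanish}
c\big(q(\lambda),\lambda\big)=0\qquad\text{for every~$\lambda\in M'$.}
\end{equation}
This is~\cite[(5.3)]{Bru14}, and it is the statement that~\cite{Zuf22} derives from the Fourier expansion of the lift. We neither use nor reprove that expansion. Instead, we take a counterexample~$\lambda_0$ of minimal norm and choose a geodesic in~$\DD$ orthogonal to it. Along this geodesic, one component of~$\Theta$ is a fixed theta series of~$M$ times the scalar theta function of~$U$. The Rankin--Selberg method then shows that a certain series of exponentials vanishes, although its leading term comes from~$\pm\lambda_0$ alone. Factoring a theta kernel along a geodesic is a classical device, used by Niwa~\cite{Niw75} for the Shimura lift. Metzler's cycle integrals also factor the kernel in order to reach a Rankin--Selberg integral.

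In Section~\ref{sec:inj} we show that~\eqref{eq:vanish} implies~$f=0$. An isotropic vector of~$M$ gives two commuting operators on~$\CC[L'/L]$. Their joint eigenspaces are indexed by pairs of integers, and the Weil representation permutes them through the linear action of~$\SL_2(\ZZ)$. Hence the vanishing of a component of~$f$ depends only on a greatest common divisor, and it is enough to look at the smallest one that occurs. The operators belong to the Heisenberg group underlying the Weil representation~\cite{Wei64}, and the idea of working with a cyclic isotropic subgroup is Bruinier's~\cite[Section~3.1]{Bru14}. The eigenspace argument takes the place of his newform theory and of the action of the orthogonal group.

The only facts about the lift that we quote are the formula for its kernel and the modularity of that kernel, both of which are needed to define it.

\section{The Kudla--Millson theta form}\label{sec:theta}

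In this section we fix the notation and recall these two facts. We write~$(\cdot,\cdot)$ for the bilinear form of~$L$, and put~$v^2=(v,v)=2q(v)$ and~$e(t)=\exp(2\pi it)$.

Let~$(\ee_h)_{h\in L'/L}$ be the standard basis of~$\CC[L'/L]$. It is orthonormal for the Hermitian product~$\langle\cdot,\cdot\rangle$, which is antilinear in the second entry. A vector of~$L'$ used as an index stands for its class in~$L'/L$. The Weil representation~$\rho_L$ of~$\Mp_2(\ZZ)$ is unitary, and the standard generators act by
\begin{equation}\label{eq:weil}
\rho_L(T)\ee_h=e\big(q(h)\big)\ee_h,\qquad
\rho_L(S)\ee_h=\frac{e\big((2-b)/8\big)}{\sqrt{|L'/L|}}\sum_{h'\in L'/L}e\big(-(h,h')\big)\ee_{h'} .
\end{equation}
A cusp form~$f=\sum_hf_h\ee_h\in S_{k,L}$ is a holomorphic function on~$\HH$ that satisfies
\begin{equation}\label{eq:mod}
f(\tau+1)=\rho_L(T)f(\tau),\qquad f(-1/\tau)=\tau^k\rho_L(S)f(\tau),
\end{equation}
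and whose components have expansions
\[
f_h(\tau)=\sum_{n\in q(h)+\ZZ}c(n,h)\,e(n\tau),\qquad c(n,h)=0\ \text{ for~$n\le0$.}
\]
Since~$\rho_L(S)^2\ee_h=i^{2-b}\ee_{-h}$ and~$i^{2k}i^{2-b}=1$, applying~$S$ twice gives~$f_{-h}=f_h$.

Let~$z\in\DD$. Choose an orthogonal basis~$e_1,\dots,e_{b+2}$ of~$L\otimes\RR$ such that~$e_1,\dots,e_b$ have square~$1$, while~$e_{b+1},e_{b+2}$ have square~$-1$ and span~$z$. It induces a basis~$(\omega_{\alpha,\nu})$ of the cotangent space~$T_z^*\DD\cong\operatorname{Hom}(z,z^\perp)^*$, where~$1\le\alpha\le b<\nu\le b+2$. The majorant at~$z$ is~$(v,v)_z=\sum_j(v,e_j)^2$, and the Kudla--Millson Schwartz form is
\[
\phiKM(v,z)=\sum_{\alpha,\beta=1}^b\Big(2(v,e_\alpha)(v,e_\beta)-\frac{\delta_{\alpha\beta}}{2\pi}\Big)\exp\big(-\pi(v,v)_z\big)\,\omega_{\alpha,b+1}\wedge\omega_{\beta,b+2};
\]
see~\cite{KM86} and~\cite[Section~4]{BF04}. The orientation of~$z$ only affects the overall sign, which is irrelevant here. The theta form is
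\[
\Theta(\tau,z)=\sum_{\lambda\in L'}e\big(xq(\lambda)\big)\,\phiKM(\sqrt y\,\lambda,z)\,\ee_\lambda .
\]
As a function of~$\tau$, it satisfies the transformation law~\eqref{eq:mod}; see~\cite{KM86} or~\cite[Theorem~4.1]{Bor98}.

We need only the coefficient of~$\omega_{1,b+1}\wedge\omega_{1,b+2}$ in~$\Theta(\tau,z)$, namely
\begin{equation}\label{eq:theta11}
\Theta_{1,1}(\tau)=\sum_{\lambda\in L'}\Big(2y(\lambda,e_1)^2-\frac1{2\pi}\Big)e\big(xq(\lambda)\big)\exp\big(-\pi y(\lambda,\lambda)_z\big)\ee_\lambda .
\end{equation}
The forms~$\omega_{\alpha,b+1}\wedge\omega_{\beta,b+2}$ are linearly independent. Hence~$y^k\langle f,\Theta_{1,1}\rangle$ is an $\SL_2(\ZZ)$-invariant function on~$\HH$, and if~$\KM(f)=0$, then
\begin{equation}\label{eq:int11}
\int_{\quot}y^k\big\langle f(\tau),\Theta_{1,1}(\tau)\big\rangle\,d\mu=0
\end{equation}
for every~$z\in\DD$ and every basis as above.

\section{The unfolding along a geodesic}\label{sec:unfold}

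The goal of this section is to deduce~\eqref{eq:vanish} from~\eqref{eq:int11}. We first treat the hyperbolic plane by itself.

\subsection{The theta function of the hyperbolic plane}

For~$t>0$, define
\[
\vartheta_t(\tau)=\sum_{m,n\in\ZZ}\exp\Big(-\frac{\pi t|m\tau+n|^2}{y}\Big).
\]
This function is positive and $\SL_2(\ZZ)$-invariant, and it decreases to~$1$ as~$t\to\infty$. Poisson summation in~$n$ gives
\begin{equation}\label{eq:poisson}
\sum_{m,n\in\ZZ}e(mnx)\exp\big(-\pi y(tm^2+n^2/t)\big)=\sqrt{t/y}\;\vartheta_t(\tau).
\end{equation}
In particular,~$\vartheta_t(\tau)=O(\sqrt y)$ as~$y\to\infty$, for fixed~$t$. The next lemma is a form of the classical Rankin--Selberg method; compare~\cite{Zag81}.

\begin{lemma}\label{lem:RS}
Let~$F\colon\HH\to\CC$ be continuous and $\SL_2(\ZZ)$-invariant, and suppose that it decays exponentially as~$y\to\infty$, uniformly in~$x$. If~$\int_{\quot}F\vartheta_t\,d\mu=0$ for every~$t>0$, then the constant term~$F_0(y)=\int_0^1F(x+iy)\,dx$ vanishes identically.
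\end{lemma}

\begin{proof}
Letting~$t\to\infty$, we get~$\int_{\quot}F\,d\mu=0$ by dominated convergence. Therefore~$F(\vartheta_t-1)$ has integral zero for every~$t$. Let~$\Gamma_\infty$ be the stabilizer of~$\infty$ in~$\SL_2(\ZZ)$. For~$\operatorname{Re}s>1$, termwise integration gives
\[
\int_0^\infty\big(\vartheta_t(\tau)-1\big)t^{s-1}dt
=2\pi^{-s}\Gamma(s)\zeta(2s)\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\ZZ)}\operatorname{Im}(\gamma\tau)^s .
\]
We multiply by~$F$, integrate over~$\quot$ and unfold, obtaining
\[
0=2\pi^{-s}\Gamma(s)\zeta(2s)\int_0^\infty F_0(y)\,y^{s-2}dy .
\]
The interchanges are justified by the same computation with~$|F|$ and~$\operatorname{Re}s$ in place of~$F$ and~$s$. Its result is finite, because~$F$ is bounded on~$\HH$ and decays exponentially. Since~$\Gamma(s)\zeta(2s)\neq0$, the last integral vanishes. On the line~$\operatorname{Re}s=2$ it is the Fourier transform of the continuous integrable function~$r\mapsto F_0(\exp r)\exp r$, so~$F_0=0$.
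\end{proof}

\subsection{Fourier coefficients of forms in the kernel}

From now on~$L=M\oplus U$, so that~$M$ has signature~$(b-1,1)$ and~$L'/L=M'/M$. We fix a basis~$u,u'$ of~$U$ with~$q(mu+nu')=mn$.

\begin{prop}\label{prop:A}
If~$f\in S_{k,L}$ and~$\KM(f)=0$, then~$c(q(\lambda),\lambda)=0$ for every~$\lambda\in M'$.
\end{prop}

\begin{proof}
Write~$a(\lambda)=c(q(\lambda),\lambda)$, and suppose that~$a$ is not identically zero on~$M'$. On the support of~$a$, the values of~$q$ are positive rational numbers with bounded denominators. We may thus choose~$\lambda_0$ in the support with~$q(\lambda_0)$ minimal.

The negative vectors form a non-empty open subset of the hyperplane~$\lambda_0^\perp\subset M\otimes\RR$, and such a subset is not covered by countably many proper subspaces. Hence there is~$w\in\lambda_0^\perp$ with~$w^2=-1$ which is not orthogonal to any vector of~$M'\setminus\RR\lambda_0$. Put~$R(\lambda)=\lambda^2+(\lambda,w)^2$. By the choice of~$\lambda_0$ and~$w$,
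\begin{equation}\label{eq:min}
R(\pm\lambda_0)=\lambda_0^2,\qquad\text{and}\qquad R(\lambda)>\lambda_0^2\quad\text{if~$a(\lambda)\ne0$ and~$\lambda\ne\pm\lambda_0$.}
\end{equation}

Complete~$e_1=\lambda_0/\sqrt{\lambda_0^2}$ and~$e_{b+1}=w$ to a normalized orthogonal basis~$e_1,\dots,e_{b-1},e_{b+1}$ of~$M\otimes\RR$. For~$t>0$, put
\[
e_b=\frac{t^{1/2}u'+t^{-1/2}u}{\sqrt2},\qquad e_{b+2}=\frac{t^{1/2}u'-t^{-1/2}u}{\sqrt2}.
\]
As~$t$ varies, the plane~$z$ spanned by~$e_{b+1}$ and~$e_{b+2}$ traces a geodesic in~$\DD$. For~$\lambda\in M'$, the majorant of~$\lambda+mu+nu'$ at~$z$ is
\[
\lambda^2+2(\lambda,w)^2+tm^2+n^2/t .
\]
Since~$e_1$ is orthogonal to~$U$, the series~\eqref{eq:theta11} factors. By~\eqref{eq:poisson} we obtain~$\Theta_{1,1}=\sqrt{t/y}\,\vartheta_t\,\theta$, where
\[
\theta(\tau)=\sum_{\lambda\in M'}\Big(2y(\lambda,e_1)^2-\frac1{2\pi}\Big)e\big(xq(\lambda)\big)\exp\Big(-\pi y\big(\lambda^2+2(\lambda,w)^2\big)\Big)\ee_\lambda
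\]
does not depend on~$t$. Consider
\[
F=y^{k-1/2}\langle f,\theta\rangle=\frac{y^k\langle f,\Theta_{1,1}\rangle}{\sqrt t\,\vartheta_t}.
\]
The second expression shows that~$F$ is $\SL_2(\ZZ)$-invariant and, by~\eqref{eq:int11}, that~$F\vartheta_t$ has integral zero for every~$t$. The first shows that~$F$ decays exponentially, since~$f$ does and~$\theta$ is bounded for~$y\ge1$. Hence~$F_0=0$ by Lemma~\ref{lem:RS}. Because
\begin{equation}\label{eq:coef}
\int_0^1f_\lambda(x+iy)\,e\big(-xq(\lambda)\big)dx=a(\lambda)\exp(-\pi y\lambda^2),
\end{equation}
this means that
\begin{equation}\label{eq:series}
\sum_{\lambda\in M'}a(\lambda)\Big(2y(\lambda,e_1)^2-\frac1{2\pi}\Big)\exp\big(-2\pi yR(\lambda)\big)=0\qquad\text{for every~$y>0$.}
\end{equation}

Multiply~\eqref{eq:series} by~$y^{-1}\exp(2\pi y\lambda_0^2)$. By~\eqref{eq:min}, for~$y\ge1$ the resulting terms are bounded by a constant times~$|a(\lambda)|\big(2(\lambda,e_1)^2+1\big)\exp(-2\pi R(\lambda))$. This is summable, since~$a(\lambda)\exp(-\pi\lambda^2)$ is bounded by~\eqref{eq:coef} and the form~$\lambda^2+2(\lambda,w)^2$ is positive definite. We may therefore let~$y\to\infty$ term by term. By~\eqref{eq:min} only~$\pm\lambda_0$ contribute, and~$f_{-h}=f_h$ gives
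\[
0=2\lambda_0^2\big(a(\lambda_0)+a(-\lambda_0)\big)=4\lambda_0^2\,a(\lambda_0).
\]
This contradicts the choice of~$\lambda_0$.
\end{proof}

\section{The injectivity of the lift}\label{sec:inj}

In this section we prove Theorem~\ref{thm:main}. What remains is a statement about modular forms alone.

\begin{prop}\label{prop:B}
Suppose that~$M$ contains an isotropic vector~$\ell\ne0$. For every non-zero~$f\in S_{k,L}$ there exists~$\lambda\in M'$ with~$c(q(\lambda),\lambda)\ne0$.
\end{prop}

\begin{proof}
Define~$N\ge1$ by~$(\ell,M)=N\ZZ$, so that~$\eta=\ell/N$ is an isotropic vector of~$M'$. For~$h\in M'/M$, the integer~$(h,\ell)$ is well defined modulo~$N$. The operators
\[
X\ee_h=e\big((h,\eta)\big)\ee_h,\qquad Y\ee_h=\ee_{h+\eta}
\]
commute and satisfy~$X^N=Y^N=1$. For~$r,s\in\ZZ$, let~$E_{r,s}$ be the subspace on which~$X=e(r/N)$ and~$Y=e(s/N)$. Then~$\CC[M'/M]$ is the direct sum of the~$E_{r,s}$, with~$r$ and~$s$ taken modulo~$N$. Let~$f^{r,s}$ be the component of~$f$ in~$E_{r,s}$.

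Evaluating on~$\ee_h$ with~\eqref{eq:weil}, and using~$q(h+\eta)=q(h)+(h,\eta)$, we find
\begin{align*}
X\rho_L(T)&=\rho_L(T)X, & Y\rho_L(T)&=\rho_L(T)YX^{-1},\\
X\rho_L(S)&=\rho_L(S)Y^{-1}, & Y\rho_L(S)&=\rho_L(S)X.
\end{align*}
Thus~$\rho_L(T)E_{r,s}=E_{r,s-r}$ and~$\rho_L(S)E_{r,s}=E_{-s,r}$. By~\eqref{eq:mod}, if one of the functions~$f^{r,s}$, $f^{r,s-r}$ and~$f^{-s,r}$ vanishes identically, then all three do. The Euclidean algorithm now gives
\begin{equation}\label{eq:gcd}
f^{r,s}\neq0\iff f^{\gcd(r,s),0}\neq0 .
\end{equation}

Some~$f^{r,s}$ with~$1\le r,s\le N$ is non-zero, so there is a smallest integer~$d\ge1$ with~$f^{d,0}\ne0$. By~\eqref{eq:gcd} and minimality,~$f^{d,s}\neq0$ implies~$d\mid s$. In particular~$d\mid N$, since~$f^{d,N}=f^{d,0}$. It follows that the non-zero function
\[
\sum_{s\bmod N}f^{d,s}=\sum_{\substack{h\in M'/M\\(h,\ell)\equiv d\bmod N}}f_h\ee_h
\]
is fixed by~$Y^{N/d}$, which is the translation by~$\ell/d\in M'$. Hence there is a class~$h$ with~$(h,\ell)\equiv d\bmod N$ and~$f_h\neq0$, and it satisfies~$f_{h+j\ell/d}=f_h$ for all~$j\in\ZZ$.

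Pick~$n\in q(h)+\ZZ$ with~$c(n,h)\ne0$. Since~$(\ell,M)=N\ZZ$, the class~$h$ has a representative~$\lambda_1\in M'$ with~$(\lambda_1,\ell)=d$. Put~$j=n-q(\lambda_1)\in\ZZ$ and~$\lambda=\lambda_1+j\ell/d$. Then~$q(\lambda)=q(\lambda_1)+j=n$ and~$f_\lambda=f_h$, so~$c(q(\lambda),\lambda)=c(n,h)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If~$\KM(f)=0$, then~\eqref{eq:vanish} holds by Proposition~\ref{prop:A}, and so~$f=0$ by Proposition~\ref{prop:B}. If~$L=D\oplus U(N)\oplus U$, this applies with~$M=D\oplus U(N)$, because~$U(N)$ contains non-zero isotropic vectors.
\end{proof}

\begin{rem}
By Meyer's theorem, every indefinite lattice of rank at least~$5$ is isotropic. So for~$b\ge5$, Theorem~\ref{thm:main} applies to all lattices that split off~$U$, and recovers Metzler's theorem~\cite[Theorem~1.2]{Met25} in this range. Metzler also treats anisotropic~$M$ for~$b=3,4$, which our argument does not reach. Conversely, Theorem~\ref{thm:main} covers all lattices~$M\oplus U$ with~$b=3$ and Witt rank~$2$, for which~\cite{Met25} gives only a weaker statement.
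\end{rem}

\begin{thebibliography}{LZZ26}

\bibitem[Bor98]{Bor98}
R.~E.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bru02]{Bru02}
J.~H.~Bruinier, \emph{Borcherds products on $\mathrm{O}(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem[Bru14]{Bru14}
J.~H.~Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra \textbf{397} (2014), 315--342.

\bibitem[BF04]{BF04}
J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem[BF10]{BF10}
J.~H.~Bruinier and J.~Funke, \emph{On the injectivity of the Kudla--Millson lift and surjectivity of the Borcherds lift}, in: Moonshine: the first quarter century and beyond, Cambridge Univ. Press, 2010, 12--39.

\bibitem[KM86]{KM86}
S.~Kudla and J.~Millson, \emph{The theta correspondence and harmonic forms.~I}, Math. Ann. \textbf{274} (1986), 353--378.

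\bibitem[KM90]{KM90}
S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem[LZZ26]{LZZ26}
Y.~Li, M.~Zhang and R.~Zuffetti, \emph{An adelic approach to the Kudla--Millson lifts over totally real number fields}, arXiv:2609.12148.

\bibitem[Met25]{Met25}
I.~Metzler, \emph{A new converse theorem for Borcherds products}, arXiv:2512.20701.

\bibitem[MZ23]{MZ23}
I.~Metzler and R.~Zuffetti, \emph{Injectivity of the genus~$1$ Kudla--Millson lift on locally symmetric spaces}, arXiv:2312.00572.

\bibitem[Niw75]{Niw75}
S.~Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem[Wei64]{Wei64}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

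\bibitem[Zag81]{Zag81}
D.~Zagier, \emph{Eisenstein series and the Riemann zeta-function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 275--301.

\bibitem[Zuf22]{Zuf22}
R.~Zuffetti, \emph{Unfolding and injectivity of the Kudla--Millson lift of genus~$1$}, arXiv:2206.05079.

\end{thebibliography}

\end{document}
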